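\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rk}}

\title[From linear representations to proper affine actions]{From linear representations to proper affine actions for right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
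We prove that a right-angled Coxeter group with a faithful complex representation of dimension $n$ acts faithfully and properly discontinuously by affine transformations on a real vector space of dimension at most $2^{4n+6}$, whatever its number of generators. A family of such groups therefore acts faithfully and properly in bounded dimension exactly when it is linear in bounded dimension. For sparse defining graphs we obtain polynomial bounds: maximal degree $D$ gives an action on $\RR^{4(D+1)(D+2)}$, and one affine space serves for the right-angled Coxeter and Artin groups of all planar graphs.
\end{abstract}

\maketitle

\section{Introduction}

A complete affine manifold is the quotient of $\RR^n$ by a group of affine transformations acting freely and properly discontinuously. Auslander's conjecture \cite{Au} predicts that the group is virtually polycyclic when the quotient is compact; Abels, Margulis and Soifer have treated the dimensions up to six \cite{AMS2}. Milnor \cite{Mi} asked what happens without compactness, and Margulis \cite{Ma} answered by making a nonabelian free group act properly on $\RR^3$. Many more actions of free groups followed, notably in the work of Drumm \cite{Dr}, Abels--Margulis--Soifer \cite{AMS1} and Smilga \cite{Sm}.

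Danciger, Gu\'eritaud and Kassel \cite[Th.~1.1]{DGK} went far beyond free groups. They showed that a right-angled Coxeter group on $k$ generators acts properly on $\RR^{k(k-1)/2}$, and deduced that all virtually special groups have proper affine actions. They also found much smaller dimensions for reflection groups of right-angled hyperbolic polyhedra, by bending along a coloring of the faces \cite[Prop.~4.1]{DGK}. For surface groups, bending has since been studied by Bridgeman, Canary and Sambarino \cite{BCS}. This leaves the question of what governs the dimension for a general right-angled Coxeter group.

\subsection{Linearity is the only obstruction}

Let $\G$ be a finite simple graph with vertex set $I\neq\varnothing$, and let
$$W_\G=\langle\, s_i,\ i\in I \mid s_i^2=1,\ \ s_is_j=s_js_i \text{ if $i$ and $j$ are adjacent}\,\rangle$$
be its right-angled Coxeter group. A faithful affine action on $\RR^n$ yields a faithful linear representation of dimension $n+1$. Our main result is a converse.

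\begin{theorem}\label{thm:main}
If a right-angled Coxeter group has a faithful representation in $\GL(n,\CC)$, then it acts faithfully and properly discontinuously by affine transformations on $\RR^N$ for some $N\leq 2^{4n+6}$.
\end{theorem}

The representation need not be discrete. In fact we only use that it is injective on the elements of word length at most $2$, so its image may even be finite.

The proof passes through an invariant of the graph.

\begin{definition}\label{def:model}
A \emph{model} of $\G$ is a real matrix $C=(C_{ij})_{i,j\in I}$ with nonnegative entries, not necessarily symmetric, such that $C_{ij}=0$ if and only if $i$ and $j$ are adjacent. In particular its diagonal is positive. We write $m(\G)$ for the least rank of a model.
\end{definition}

This is a relative of Haemers' minimum rank \cite{Hae} and of the orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS}. Let $A_\G$ denote the right-angled Artin group of $\G$.

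\begin{theorem}\label{thm:model}
If $m=m(\G)$, then $W_\G$ and $A_\G$ act faithfully and properly discontinuously by affine transformations on $\RR^{(3m+1)(3m+3)}$.
\end{theorem}

\begin{corollary}\label{cor:equiv}
For a family of finite graphs $\G$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the groups $W_\G$ have faithful representations of bounded dimension over fields of characteristic zero;
\item they have faithful discrete real representations of bounded dimension;
\item they have faithful, properly discontinuous affine actions of bounded dimension;
\item the numbers $m(\G)$ are bounded.
\end{enumerate}
\end{corollary}

\subsection{Sparse graphs}

These conditions hold for large classes of graphs, with polynomial bounds.

\begin{theorem}\label{thm:degree}
If all vertices of $\G$ have degree at most $D$, then $W_\G$ acts faithfully and properly discontinuously by affine transformations on $\RR^{4(D+1)(D+2)}$. The same holds for $A_\G$ on $\RR^{8(D+1)(2D+1)}$.
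\end{theorem}

For instance, the groups $W_\G$ of all trivalent graphs act properly on $\RR^{80}$, whereas the dimension $k(k-1)/2$ grows with the graph. The fundamental group of a special cube complex embeds in the right-angled Artin group of the crossing graph of its hyperplanes \cite{HW}. So if each hyperplane of a compact special cube complex crosses at most $D$ others, its fundamental group acts properly on $\RR^{8(D+1)(2D+1)}$.

Large degrees can be allowed too.

\begin{theorem}\label{thm:sparse}
The groups $W_\G$ and $A_\G$ act faithfully and properly discontinuously by affine transformations on $\RR^N$, where
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N\leq 9\big((2d+1)^2+1\big)^2$ if the edges of $\G$ can be oriented so that at most $d$ of them leave each vertex;
\item $N\leq 22200$ if $\G$ is planar;
\item $N\leq 9\big((3d+4)^2+1\big)^2$ if $\G$ is the $1$-skeleton of the barycentric subdivision of a finite simplicial complex of dimension $d$.
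\end{enumerate}
\end{theorem}

In (c) the complex is arbitrary. Taking PL triangulations of the $d$-sphere gives the fundamental groups of all the associated Davis manifolds \cite{Da}, which are closed and aspherical of dimension $d+1$. They act in dimension $O(d^4)$. Taking $2$-complexes puts all the corresponding Bestvina--Brady groups \cite{BB} in a single dimension. On the other hand, the virtual cohomological dimension of $W_\G$ does not by itself bound the dimension (Remark~\ref{rem:half}).

\subsection{An outline: properness from positivity}

As in \cite{DGK}, we deform a representation of $W_\G$ by reflections, of the kind studied by Tits and Vinberg \cite{V}, and let the derivative of the deformation define an affine action on a Lie algebra. The principle that properness should come from a deformation which changes all lengths in the same direction goes back to Goldman and Margulis \cite{GM}. In \cite{DGK} it is carried out with contracting vector fields on a pseudo-Riemannian hyperbolic space.

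We need deformations in a space much smaller than $\RR^k$, with no invariant quadratic form, so we argue differently. We show that one matrix coefficient $f_w(t)$ of $\rho_t(w)$ is a polynomial in $t$ with nonnegative coefficients, and that it is comparable to $\Vert\rho_t(w)\Vert$. Convexity then forces $f_w'/f_w$ to grow linearly with the length of $w$. If $w$ moves some point of a given compact set into that set, however, then $f_w'/f_w$ is bounded.

It remains to find such deformations in low dimension. We multiply a model entrywise by $1-\tau(x_i-x_j)^2$, where the $x_i$ are distinct real numbers. This keeps the diagonal and the zeros, makes the other entries as negative as we like, and at most triples the rank. The models come from two devices of extremal combinatorics. For sparse graphs we use polynomials with prescribed double roots, as in the sign-rank bound of Alon, Frankl and R\"odl \cite{AFR}. For linear groups we use exterior powers, as in Lov\'asz's work on intersecting subspaces \cite{Lo}.

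\subsection{What remains open}

These results concern the existence of proper actions only. They do not settle Auslander's conjecture, the central problem of the subject, and every group that we treat was known to act properly in some dimension by \cite{DGK}. We do not know whether the bound in Theorem~\ref{thm:main} can be made polynomial. Nor do we know whether (ii) implies (iii) in Corollary~\ref{cor:equiv} for right-angled Artin groups.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:positivity} proves the properness criterion. In Section~\ref{sec:examples} we apply it to prove Theorems~\ref{thm:model}, \ref{thm:degree} and~\ref{thm:sparse}. Theorem~\ref{thm:main} and Corollary~\ref{cor:equiv} are proved in Section~\ref{sec:linear}.

\section{Notation and reminders}\label{sec:prelim}

\subsection{Right-angled groups}

Let $k=|I|$. We say that $i,j\in I$ are \emph{linked} if they are distinct and not adjacent. In that case $W_\G$ retracts onto the infinite dihedral group $\langle s_i,s_j\rangle$, so $s_i$ and $s_j$ do not commute. We write $\ell(w)$ for the word length of $w\in W_\G$, and call a word of minimal length \emph{reduced}.

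\begin{fact}\label{fact:reduced}
In a reduced word, between any two consecutive occurrences of a letter $s_i$ there is a letter $s_j$ with $j$ linked to $i$.
\end{fact}

Indeed, otherwise $s_i$ would commute with all the letters in between, and the two occurrences would cancel.

The \emph{double} $\widehat\G$ of $\G$ has vertex set $I\times\{0,1\}$, with $(i,\varepsilon)$ adjacent to $(j,\varepsilon')$ if and only if $i$ is adjacent to $j$. The group $W_{\widehat\G}$ is the graph product over $\G$ of infinite dihedral groups. The normal form theorem for graph products \cite{Gr,HsW} gives the following.

\begin{fact}\label{fact:double}
Sending the $i$-th generator to $s_{(i,0)}s_{(i,1)}$ embeds $A_\G$ in $W_{\widehat\G}$.
\end{fact}

Doubling the graph doubles the degrees. Repeating each row and column of a model of $\G$ gives a model of $\widehat\G$, so $m(\widehat\G)\leq m(\G)$.

\subsection{Affine actions on Lie algebras}\label{subsec:action}

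Let $V$ be a finite-dimensional real vector space, and let $(\rho_t)_{t\in\RR}$ be a smooth family of representations of a group $\Gamma$ in $\GL(V)$ with determinant $\pm1$. A dot denotes the derivative in $t$. By the Leibniz rule, for each $t$ the formula
\begin{equation}\label{eq:action}
w\cdot Y=\rho_t(w)\,Y\rho_t(w)^{-1}+\dot\rho_t(w)\,\rho_t(w)^{-1}
\end{equation}
defines an affine action of $\Gamma$ on the space $\ssl(V)$ of traceless endomorphisms. The equation $w\cdot Y=Y'$ is equivalent to
\begin{equation}\label{eq:ode}
\dot\rho_t(w)=Y'\rho_t(w)-\rho_t(w)\,Y .
\end{equation}

\subsection{Polynomials and ranks}

For $f,g\in\RR[t]$, we write $f\succeq g$ if all coefficients of $f-g$ are nonnegative. This relation is preserved by sums and by multiplication by polynomials $\succeq0$. It implies $f(t)\geq g(t)$ for all $t\geq0$.

\begin{fact}\label{fact:convex}
If $f\succeq0$ is nonzero, then $s\mapsto\log f(e^s)$ is convex on $\RR$.
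\end{fact}

This follows from H\"older's inequality. We also use that the entrywise product of two matrices has rank at most the product of their ranks, since it is a submatrix of their tensor product.

\section{Positivity and properness}\label{sec:positivity}

\subsection{Expanding families of reflections}

\begin{definition}\label{def:family}
An \emph{expanding family} for $\G$ on a finite-dimensional real vector space $V$ consists of vectors $y$ and $v_i$ in $V$, a linear form $\beta\in V^*$, and linear forms $\alpha_i(t)\in V^*$ depending affinely on $t\in\RR$, for $i\in I$, with the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item $\langle\alpha_i(t),v_i\rangle=2$, and $\langle\alpha_i(t),v_j\rangle=0$ if $i$ and $j$ are adjacent.
\item If $i$ and $j$ are linked, then $M_{ij}(t):=-\langle\alpha_i(t),v_j\rangle$ has constant term at least $3$ and positive slope.
\item The polynomial $b_i(t):=-\langle\alpha_i(t),y\rangle$ has positive constant term and nonnegative slope.
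\item $\langle\beta,v_i\rangle=1$ and $\langle\beta,y\rangle=0$.
\end{enumerate}
\end{definition}

By (E1), the maps
$$\rho_t(s_i):z\longmapsto z-\langle\alpha_i(t),z\rangle\,v_i$$
are reflections, and those attached to adjacent vertices commute. They define a family of representations $\rho_t:W_\G\to\GL(V)$ with determinant $\pm1$. We fix a Euclidean norm on $V$, and use the associated norms on $V^*$ and $\End(V)$.

\begin{theorem}\label{thm:criterion}
For any expanding family there is $t_0>1$ such that the following hold for all $t\geq t_0$.
\begin{enumerate}
\item The affine action \eqref{eq:action} of $W_\G$ on $\ssl(V)$ is faithful and properly discontinuous. More precisely, there is $K>0$ such that for all $R>0$, $Y\in\ssl(V)$ and $w\in W_\G$,
$$\Vert Y\Vert\leq R \ \text{ and }\ \Vert w\cdot Y\Vert\leq R\quad\Longrightarrow\quad \ell(w)\leq K(R+1).$$
\item For any $t'>t$, the action $w\cdot g=\rho_{t'}(w)\,g\,\rho_t(w)^{-1}$ of $W_\G$ on $\GL(V)$ is properly discontinuous.
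\end{enumerate}
\end{theorem}

Part (2) is the analogue of the actions on Lie groups in \cite{DGK}, and is not needed for the results of the introduction.

\subsection{A positivity lemma}

Let $w=s_{i_\ell}\cdots s_{i_1}$ be a reduced word with $\ell\geq1$; the letters are numbered in the order in which they act. For $1\leq p\leq\ell$, set
$$L(p)=\{r<p\mid i_r\text{ is linked to }i_p\},\qquad E(p)=\{q<p\mid i_q=i_p\}.$$
Given polynomials $c=(c_i)_{i\in I}$, define polynomials $a_p=a_p[c]$ by the recursion
\begin{equation}\label{eq:rec}
a_p=c_{i_p}+\sum_{r\in L(p)}M_{i_pi_r}\,a_r-2\sum_{q\in E(p)}a_q .
\end{equation}
They depend linearly on $c$, and the values $a_p(t)$ depend only on $t$ and on the values $c_i(t)$.

Suppose that $z\in V$ and $t\in\RR$ satisfy $c_i(t)=-\langle\alpha_i(t),z\rangle$ for all $i$. By (E1) and (E2), the recursion says that
$$a_p(t)=-\Big\langle\alpha_{i_p}(t),\ z+\sum_{r<p}a_r(t)\,v_{i_r}\Big\rangle .$$
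Applying the reflections one after another, we obtain
\begin{equation}\label{eq:orbit}
\rho_t(w)z=z+\sum_{p=1}^\ell a_p(t)\,v_{i_p}.
\end{equation}

The next lemma shows that the negative terms in \eqref{eq:rec} are absorbed coefficient by coefficient.

\begin{lemma}\label{lem:positive}
If $c_i\succeq0$ for all $i$, then for all $p$,
\begin{equation}\label{eq:positive}
a_p\ \succeq\ c_{i_p}+\frac12\sum_{r\in L(p)}M_{i_pi_r}\,a_r\ \succeq\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $p$. Assume \eqref{eq:positive} for all smaller indices, and let $i=i_p$. For $q\in E(p)$, Fact~\ref{fact:reduced} gives a position $r(q)$, strictly between $q$ and the next occurrence of $s_i$, such that $j=i_{r(q)}$ is linked to $i$. The map $q\mapsto r(q)$ is an injection of $E(p)$ into $L(p)$.

Since $q\in L(r(q))$, the induction hypothesis gives $a_{r(q)}\succeq\frac12M_{ji}\,a_q$ and $a_q\succeq0$. By (E2) we have $M_{ij}M_{ji}\succeq9$, hence
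$$M_{ij}\,a_{r(q)}\ \succeq\ \tfrac12M_{ij}M_{ji}\,a_q\ \succeq\ 4a_q .$$
Sum over $q$, and use that $a_r\succeq0$ for the remaining $r\in L(p)$. This yields
$$\frac12\sum_{r\in L(p)}M_{ii_r}\,a_r\ \succeq\ 2\sum_{q\in E(p)}a_q .$$
Substituting in \eqref{eq:rec} proves the first inequality of \eqref{eq:positive}. The second follows from the induction hypothesis.
\end{proof}

\subsection{Growth of a matrix coefficient}

For $w\neq1$ set
$$f_w(t)=\langle\beta,\rho_t(w)y\rangle .$$
Write $b=(b_i)_{i\in I}$ for the polynomials of (E3). By \eqref{eq:orbit} and (E4), for any reduced word representing $w$,
\begin{equation}\label{eq:f}
f_w=\sum_{p=1}^{\ell(w)} a_p[b].
\end{equation}
Let $b_*=\min_i b_i(0)>0$. Let $\nu>0$ be the least slope of the $M_{ij}$, with $\nu=1$ if there are no linked pairs.

\begin{lemma}\label{lem:growth}
Let $w\neq1$.
\begin{enumerate}
\item We have $f_w\succeq b_*$.
\item If $\nu t\geq2$, then $f_w(t)\geq b_*\,(\nu t/2)^{\ell(w)/k-1}$.
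\item For each $t\geq0$ there is $K_t\geq1$, independent of $w$, such that
$$K_t^{-1}f_w(t)\leq\Vert\rho_t(w)\Vert\leq K_t\,f_w(t).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from \eqref{eq:f}, Lemma~\ref{lem:positive} and (E3).

(2) Let $h(p)$ be the largest $h$ for which there are positions $p_1<\dots<p_h=p$ with $i_{p_e}$ linked to $i_{p_{e+1}}$ for all $e<h$. If $q<p$ and $i_q=i_p$, then $h(p)\geq h(q)+2$ by Fact~\ref{fact:reduced}. So $h$ takes each value at most $k$ times, and some position $p$ has $h(p)\geq\ell(w)/k$. Applying \eqref{eq:positive} along a corresponding chain gives
$$a_p[b](t)\geq b_*(\nu t/2)^{h(p)-1}.$$
The other terms of \eqref{eq:f} are nonnegative at $t$.

(3) Clearly $f_w(t)\leq\Vert\beta\Vert\,\Vert y\Vert\,\Vert\rho_t(w)\Vert$. For the other inequality, let $z$ be a unit vector, and let $c_i$ be the constant polynomial with value $-\langle\alpha_i(t),z\rangle$. With $T=\max_i\Vert\alpha_i(t)\Vert/b_*$, the polynomials $Tb_i\pm c_i$ are $\succeq0$. Lemma~\ref{lem:positive} and linearity give
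$$|a_p[c](t)|\leq T\,a_p[b](t).$$
By \eqref{eq:orbit} and \eqref{eq:f},
$$\Vert\rho_t(w)z\Vert\leq1+T\max_i\Vert v_i\Vert\,f_w(t),$$
and we conclude because $f_w(t)\geq b_*$.
\end{proof}

\begin{proposition}\label{prop:derivative}
There is $t_0>1$ such that for each $t\geq t_0$ there is $K'_t\geq0$ with
$$\frac{t\,f_w'(t)}{f_w(t)}\ \geq\ \frac{\ell(w)-K'_t}{\log t}\qquad\text{for all }w\neq1 .$$
\end{proposition}

\begin{proof}
Let $\Lambda=\max_i\Vert\rho_1(s_i)\Vert\geq1$, so that $f_w(1)\leq\Vert\beta\Vert\,\Vert y\Vert\,\Lambda^{\ell(w)}$. Choose $t_0>1$ with $\nu t_0/2\geq(e\Lambda)^k$. For $t\geq t_0$, Lemma~\ref{lem:growth}.(2) gives
$$f_w(t)\geq\frac{2b_*}{\nu t}\,(e\Lambda)^{\ell(w)}.$$
Hence $\log f_w(t)-\log f_w(1)\geq\ell(w)-K'_t$, with $K'_t$ independent of $w$.

By Lemma~\ref{lem:growth}.(1) and Fact~\ref{fact:convex}, the function $s\mapsto\log f_w(e^s)$ is convex. Its derivative at $s=\log t$ is $tf'_w(t)/f_w(t)$, and this is at least its mean slope on $[0,\log t]$.
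\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Take $t\geq t_0$ as in Proposition~\ref{prop:derivative}.

(1) Suppose that $w\neq1$ and that $Y$ and $Y'=w\cdot Y$ both have norm at most $R$. By \eqref{eq:ode} and Lemma~\ref{lem:growth}.(3),
$$f_w'(t)=\big\langle\beta,\big(Y'\rho_t(w)-\rho_t(w)Y\big)y\big\rangle\leq2R\,\Vert\beta\Vert\,\Vert y\Vert\,K_t\,f_w(t).$$
Comparing with Proposition~\ref{prop:derivative}, we get
$$\ell(w)\leq K'_t+2R\,\Vert\beta\Vert\,\Vert y\Vert\,K_t\,t\log t .$$
This is the stated estimate. Balls in $W_\G$ are finite, so the action is properly discontinuous.

If $w$ acts trivially, then $\rho_t(w)$ commutes with $\ssl(V)$ and is a scalar. Then $\langle\beta,\rho_t(w)y\rangle=0$ by (E4), and Lemma~\ref{lem:growth}.(1) forces $w=1$.

(2) By convexity and Proposition~\ref{prop:derivative}, for $w\neq1$,
$$\log f_w(t')-\log f_w(t)\ \geq\ \frac{\log(t'/t)}{\log t}\,\big(\ell(w)-K'_t\big).$$
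If $g$ and $g'=\rho_{t'}(w)g\rho_t(w)^{-1}$ lie in a given compact subset of $\GL(V)$, then the ratio $\Vert\rho_{t'}(w)\Vert/\Vert\rho_t(w)\Vert$ is bounded. By Lemma~\ref{lem:growth}.(3) the left-hand side above is then bounded from above, and so is $\ell(w)$. \qed

\section{Expanding families in low dimension}\label{sec:examples}

Throughout this section, $(x_i)_{i\in I}$ are distinct real numbers.

\subsection{From a model to an expanding family}

\begin{proposition}\label{prop:model}
If $\G$ has a model of rank $m$, then it has an expanding family on a space of dimension $3m+2$.
\end{proposition}

\begin{proof}
Let $C$ be the model. After rescaling its rows we may assume $C_{ii}=1$. Write $C_{ij}=\langle\varphi_i,e_j\rangle$ with $e_j\in\RR^m$ and $\varphi_i\in(\RR^m)^*$. Let
$$V=(\RR^m\otimes\RR^3)\oplus\RR\oplus\RR,$$
and write $\tau=\tau_0+t$ for a constant $\tau_0>0$ to be chosen. Set
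\begin{align*}
v_j&=\big(e_j\otimes(1,x_j,x_j^2),\ 0,\ 1\big), & y&=(0,1,0),\\
\alpha_i(t)&=\big(2\varphi_i\otimes(1-\tau x_i^2,\ 2\tau x_i,\ -\tau),\ -1,\ 0\big), & \beta&=(0,0,1).
\end{align*}
Then
$$\langle\alpha_i(t),v_j\rangle=2C_{ij}\big(1-\tau(x_i-x_j)^2\big),$$
which gives (E1). For linked $i,j$ we have $C_{ij}>0$ and $x_i\neq x_j$. So $M_{ij}$ has positive slope, and its constant term is at least $3$ if $\tau_0$ is large enough. This is (E2). Finally $b_i=1$, which gives (E3), and (E4) is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
For $W_\G$, apply Proposition~\ref{prop:model} and Theorem~\ref{thm:criterion}.(1). The dimension of $\ssl(V)$ is $(3m+2)^2-1=(3m+1)(3m+3)$. For $A_\G$, apply the same argument to $\widehat\G$, which also has a model of rank $m$, and use Fact~\ref{fact:double}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}

Here a direct construction is more economical. Choose a real number $x_*$ different from all the $x_i$. For $i\in I$ of degree $D_i\leq D$, let
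$$Q_i(x)=(x-x_*)^{D-D_i}\prod_{j\text{ adjacent to }i}(x-x_j).$$
This polynomial is monic of degree $D$, and $Q_i(x_j)=0$ exactly when $j$ is adjacent to $i$.

Let $V^*$ be the space of real polynomials in $x$ of degree at most $2D+2$, and let $V$ be its dual. Let $v_j\in V$ be evaluation at $x_j$, and let $y\in V$ be the functional which extracts the coefficient of $x^{2D+2}$. In $V^*$, with $\tau=\tau_0+t$, take
$$\beta=1,\qquad \alpha_i(t)=2\,\frac{Q_i(x)^2}{Q_i(x_i)^2}\,\big(1-\tau(x-x_i)^2\big).$$
Property (E1) is immediate, and (E2) holds for large $\tau_0>0$ as before. We have $b_i(t)=2(\tau_0+t)/Q_i(x_i)^2$, which gives (E3). The constant polynomial $1$ takes the value $1$ at each $x_j$ and has no term of degree $2D+2$, which gives (E4).

By Theorem~\ref{thm:criterion}.(1), the group $W_\G$ acts faithfully and properly on $\ssl(V)$, of dimension $(2D+3)^2-1=4(D+1)(D+2)$. For $A_\G$, apply this to $\widehat\G$, whose degrees are at most $2D$, and use Fact~\ref{fact:double}. \qed

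\subsection{Proof of Theorem~\ref{thm:sparse}}

Since $(3m+1)(3m+3)<9(m+1)^2$, it is enough by Theorem~\ref{thm:model} to exhibit models of small rank.

(a) Let $Q_i(x)$ be the product of the factors $x-x_j$ over the edges oriented from $i$ to $j$. The polynomials $Q_i^2$ have degree at most $2d$, so the matrix $\big(Q_i(x_j)^2\big)$ has rank at most $2d+1$. Its entrywise product with its transpose is
$$C_{ij}=Q_i(x_j)^2\,Q_j(x_i)^2 .$$
This entry is nonnegative, and vanishes exactly when there is an edge from $i$ to $j$ or from $j$ to $i$. So $m(\G)\leq(2d+1)^2$.

(b) A graph has an orientation as in (a) if each of its subgraphs has at most $d$ times as many edges as vertices \cite{Hak}. By Euler's formula this applies to planar graphs with $d=3$. Hence $m(\G)\leq49$, and Theorem~\ref{thm:model} gives $N\leq148\cdot150=22200$.

(c) The vertices of $\G$ are the simplices of the complex, viewed as nonempty sets of at most $d+1$ vertices. Two of them are adjacent when one is strictly contained in the other. Assign distinct real numbers $\xi_u$ to the vertices $u$ of the complex, and set
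$$F(\sigma,\sigma')=\sum_{u\in\sigma}\ \prod_{u'\in\sigma'}(\xi_u-\xi_{u'})^2\ +\ \mathbf{1}_{\{|\sigma|\geq|\sigma'|\}} .$$
Both terms are nonnegative. The first vanishes exactly when $\sigma\subset\sigma'$, so $F(\sigma,\sigma')=0$ exactly when $\sigma\subsetneq\sigma'$.

The first term pairs a polynomial of degree at most $2d+2$, depending on $\sigma'$, with a linear functional depending on $\sigma$. As a matrix it therefore has rank at most $2d+3$. The second term has at most $d+1$ distinct rows. Hence $\rk F\leq3d+4$, and
$$C_{\sigma\sigma'}=F(\sigma,\sigma')\,F(\sigma',\sigma)$$
is a model of rank at most $(3d+4)^2$. \qed

\section{From a linear representation to a model}\label{sec:linear}

A model must vanish on adjacent pairs and must not vanish on linked pairs or on the diagonal. Commutators detect the linked pairs, but they vanish on the diagonal. To recover the diagonal we use exterior powers, which turn distinct commuting projections into projections of rank one with zero product.

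\begin{proposition}\label{prop:linear}
Let $\pi:W_\G\to\GL(n,\CC)$ be a representation which is injective on the set of elements of length at most $2$. Then $m(\G)\leq(2^n-1)^2+n^4$.
\end{proposition}

\begin{proof}
The endomorphisms $P_i=\frac12(\mathrm{Id}-\pi(s_i))$ are pairwise distinct, nonzero projections. Let $r_i\geq1$ be the rank of $P_i$, and let
$$\mathcal E=\bigoplus_{r=1}^n{\textstyle\bigwedge^r}\,\CC^n,\qquad\dim\mathcal E=2^n-1 .$$
Let $\Pi_i\in\End(\mathcal E)$ be equal to $\bigwedge^{r_i}P_i$ on $\bigwedge^{r_i}\CC^n$ and to zero on the other summands. It is a projection of rank one, so $\Pi_i=\langle\varphi_i,\cdot\,\rangle\,e_i$ for some $e_i\in\mathcal E$ and $\varphi_i\in\mathcal E^*$ with $\langle\varphi_i,e_i\rangle=1$. The matrix $B_{ij}=\langle\varphi_i,e_j\rangle$ has rank at most $2^n-1$, and its diagonal entries are $1$.

We claim that $B_{ij}=0$ when $i$ and $j$ are adjacent, or equivalently that $\Pi_i\Pi_j=0$. This is clear if $r_i\neq r_j$. Suppose $r_i=r_j=r$. Since $P_i$ and $P_j$ commute, $P_iP_j$ is a projection onto the intersection of their images. If its rank were $r$, the two images would be equal, and we would get $P_j=P_iP_j=P_jP_i=P_i$, a contradiction. So $P_iP_j$ has rank less than $r$, and $\bigwedge^r(P_iP_j)=0$. This proves the claim.

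For linked $i,j$, the elements $s_is_j$ and $s_js_i$ are distinct and have length at most $2$. So $\pi(s_i)$ and $\pi(s_j)$ do not commute. As there are finitely many linked pairs, we can choose a linear form $\lambda$ on $\End(\CC^n)$ such that
\begin{equation}\label{eq:commutator}
B'_{ij}=\lambda\big(\pi(s_i)\pi(s_j)-\pi(s_j)\pi(s_i)\big)
\end{equation}
is nonzero for all of them. The matrix $B'$ vanishes on adjacent pairs. It comes from a bilinear form on $\End(\CC^n)$, so its rank is at most $n^2$.

Now set $C_{ij}=|B_{ij}|^2+|B'_{ij}|^2$. This real matrix is nonnegative. It vanishes on adjacent pairs, and it is positive on the diagonal and on linked pairs. So it is a model. Its two summands are the entrywise products of $B$ and $B'$ with their complex conjugates, whence $\rk C\leq(2^n-1)^2+n^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=m(\G)$. For every integer $n\geq1$ we have $n^4\leq\frac{81}{64}\,4^n$. Proposition~\ref{prop:linear} therefore gives
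$$m+1\leq4^n+n^4\leq\tfrac{145}{64}\,4^n .$$
By Theorem~\ref{thm:model}, the group acts faithfully and properly in dimension less than $9(m+1)^2$, and $9(m+1)^2\leq47\cdot16^n<2^{4n+6}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Theorem~\ref{thm:model} shows that (iv) implies (iii). The affine group of $\RR^N$ is a closed subgroup of $\GL(N+1,\RR)$, and a subgroup acting properly discontinuously is discrete, so (iii) implies (ii). Clearly (ii) implies (i). Finally, a representation of $W_\G$ in characteristic zero is defined over a finitely generated field, which embeds in $\CC$. So (i) implies (iv) by Proposition~\ref{prop:linear}.
\end{proof}

\begin{remark}\label{rem:half}
The conditions of Corollary~\ref{cor:equiv} can fail in virtual cohomological dimension at most two. Let $\G$ have vertices $1,\dots,l$ and $1',\dots,l'$, with an edge between $i$ and $j'$ exactly when $i<j$, and no other edges. This graph has no triangles, so the Davis complex of $W_\G$ has dimension at most two \cite{Da}. For a faithful representation in $\GL(n,\CC)$, the submatrix $(B'_{ij'})_{1\leq i,j\leq l}$ of \eqref{eq:commutator} is triangular with nonzero diagonal, so $n^2\geq l$. Every faithful affine action of $W_\G$ therefore has dimension at least $\sqrt l-1$.
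\end{remark}

\end{document}
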